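# Ideal convergence in functional spaces: a dichotomy for analytic ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an ideal $\mathcal J$ on $\omega$, let $\mathfrak p_K(\mathcal J)$ be the least size of a set of reals $X$ such that $C_p(X)$ fails the $\mathcal J$-Fréchet–Urysohn property. We determine the analytic ideals for which this cardinal can differ from $\mathfrak p$. If no tall summable ideal is Katětov below $\mathcal J$, then $\mathfrak p_K(\mathcal J)=\mathfrak p$ in ZFC. In a single ccc extension, all the other analytic ideals satisfy $\mathfrak p<\mathfrak p_K(\mathcal J)=\mathfrak c$. This answers a question of Bardyla, Šupina and Zdomskyy, and the proof also answers a question of Brendle, Farkas and Verner on towers. In the same extension the Fréchet–Urysohn property, the Pytkeev property and the $\mathcal J$-Fréchet–Urysohn properties for ideals of the first kind coincide for all spaces $C_p(X)$. Finally, we find continuum many summable ideals whose invariants can be assigned regular values independently of each other.

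## 1. Introduction

A space is Fréchet–Urysohn if its closure operator is determined by convergent sequences. Replacing convergence by convergence along an ideal $\mathcal J$ on $\omega$ gives the weaker *$\mathcal J$-Fréchet–Urysohn property*. For the density zero ideal $\mathcal Z$, the relevant notion is statistical convergence. We ask how far these properties can be from the classical one in the spaces $C_p(X)$ of continuous real functions with the topology of pointwise convergence.

By Gerlits and Nagy [8], $C_p(X)$ is Fréchet–Urysohn exactly when $X$ is a $\gamma$-space. The least size of a set of reals failing this is $\mathfrak p$ [7], and the Pytkeev property has the same critical cardinality [13]. Borodulin-Nadzieja and Farkas [3] introduced the corresponding cardinal $\mathfrak p_K(\mathcal J)$ for the ideal version. They showed that in the Cohen model it exceeds $\mathfrak p$ for some meager ideal. For Borel ideals, however, the computations in [14] and [1] give the value $\mathfrak p$. Bardyla, Šupina and Zdomskyy [1] separated many of the ideal properties under CH, and asked whether a definable ideal can have $\mathfrak p_K(\mathcal J)>\mathfrak p$.

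We classify the analytic ideals in this respect. Call an ideal *large* if some tall summable ideal is Katětov below it, and *small* otherwise. We prove the following.

- Every small analytic ideal satisfies $\mathfrak p_K(\mathcal J)=\mathfrak p$ in ZFC. Consistently, every large analytic ideal satisfies $\mathfrak p<\mathfrak p_K(\mathcal J)=\mathfrak c$ (Theorem 2.1).
- In the same model, for every small analytic $\mathcal J$ and every Tychonoff $X$, the space $C_p(X)$ is $\mathcal J$-Fréchet–Urysohn if and only if it is Fréchet–Urysohn (Theorem 6.1).
- Among large ideals there are continuum many whose invariants are independent of each other (Corollary 5.4).

The paper is arranged as follows. Section 2 contains the ZFC part and uses no forcing. Section 3 introduces a Laver forcing whose generic real may leave the prescribed tree, as long as the total weight of its errors stays within a budget. Section 4 proves the preservation theorem. Errors of small weight are enough to keep a given family tall, and the rate at which the weights decrease governs what else is preserved. The models are built in Section 5 and applied to function spaces in Section 6. We end with some questions.

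Several tools have predecessors. Theorem 2.2 is modelled on the characterization of $\omega$-hitting Borel ideals by Hrušák, Meza-Alcántara and Minami [9]. Lemma 3.2 extends the rank analysis of Baumgartner and Dordal [2]. Brendle and Hrušák [6] used such an analysis to show that certain Laver forcings preserve $\omega$-hitting families, and case (B) of Proposition 4.2 follows their idea. The iteration scheme is that of Judah and Shelah [10] and Brendle [4]. Lemma 6.3 refines Miller's proof [12] that $\gamma$-sets are countable in the Hechler model.

## 2. Analytic ideals whose pseudointersection number is $\mathfrak p$

Ideals are proper and contain the family $\mathrm{Fin}$ of finite sets. A family $\mathcal A\subseteq\mathcal P(\omega)$ is *tall* if every infinite set has infinite intersection with one of its members. It has the *finite union property*, FUP, if no finite union of its members is cofinite. An ideal is a *P-ideal* if it is countably directed under $\subseteq^*$.

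We write $\mathcal A\le_K\mathcal J$ if there is $\varphi\colon\omega\to\omega$ with $\varphi^{-1}[a]\in\mathcal J$ for all $a\in\mathcal A$. We write $\le_{KB}$ if $\varphi$ can be taken finite-to-one, and $\le_{1\text{-}1}$ if it can be taken injective. Following [3], for each of these three relations put
$$\mathfrak p_\square(\mathcal J)=\min\{|\mathcal A|:\mathcal A\text{ has FUP and }\mathcal A\not\le_\square\mathcal J\}.$$
Then $\mathfrak p\le\mathfrak p_{1\text{-}1}(\mathcal J)\le\mathfrak p_{KB}(\mathcal J)\le\mathfrak p_K(\mathcal J)$, and $\mathfrak p_\square$ is monotone with respect to $\le_\square$. If $\mathcal J$ is analytic, so is
$$\varphi_*\mathcal J=\{a:\varphi^{-1}[a]\in\mathcal J\}.$$
Maximal ideals are not analytic, so $\mathfrak p_K(\mathcal J)\le\mathfrak c$ for analytic $\mathcal J$.

The following is Question 5 of [1].

**Problem 1** (Bardyla–Šupina–Zdomskyy). Can $\mathfrak p_K(\mathcal J)$ exceed $\mathfrak p$ for a Borel, analytic or otherwise simply definable ideal $\mathcal J$?

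A *weight* is a nonincreasing function $w\colon\omega\to(0,\infty)$ with $\sum_n w(n)=\infty$. It is *vanishing* if it tends to $0$. Put
$$\mathcal I_w=\Big\{a\subseteq\omega:\sum_{n\in a}w(n)<\infty\Big\}.$$
By a *tall summable ideal* we mean $\mathcal I_w$ for a vanishing weight $w$. It is a tall $F_\sigma$ P-ideal. The weight $1/(n+1)$ gives the ideal $\mathcal I_{1/n}\subseteq\mathcal Z$. Recall that $\mathcal J$ is *large* if $\mathcal I_w\le_K\mathcal J$ for some vanishing weight $w$, and *small* otherwise.

**Theorem 2.1.**

1. Let $\mathcal J$ be an analytic ideal. If $\mathcal J$ is small, then $\mathfrak p_K(\mathcal J)=\mathfrak p$. If $\mathcal J$ includes no tall summable ideal, then $\mathfrak p_{1\text{-}1}(\mathcal J)=\mathfrak p_{KB}(\mathcal J)=\mathfrak p$.
2. Let $\kappa<\lambda=\lambda^{<\lambda}$ be regular uncountable cardinals. There is a ccc extension in which $\mathfrak p=\kappa$, $\mathfrak c=\lambda$, and the following holds for every analytic ideal $\mathcal J$. If $\mathcal J$ is large, then $\mathfrak p_K(\mathcal J)=\mathfrak c$. If $\mathcal J$ includes a tall summable ideal, then $\mathfrak p_{1\text{-}1}(\mathcal J)=\mathfrak p_{KB}(\mathcal J)=\mathfrak c$.

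Part (2) is proved in Section 5. Both parts depend on the following strengthening of the $\omega$-hitting property.

A *block test* is an infinite family of pairwise disjoint nonempty finite subsets of $\omega$ of bounded size. A set $c$ *passes* it if $c$ includes infinitely many of its members. A family $\mathcal C\subseteq\mathcal P(\omega)$ is *$\omega$-passing* if for any countably many block tests, some member of $\mathcal C$ passes all of them. If a countable union of families is $\omega$-passing, then so is one of the families. We use the same terms on other countably infinite sets.

**Theorem 2.2.** The following are equivalent for an analytic ideal $\mathcal J$.

- (a) $\mathcal J$ includes a tall summable ideal.
- (b) $\mathcal J$ includes a tall P-ideal, not necessarily definable.
- (c) $\mathcal J$ is $\omega$-passing.

*Proof.* (a)→(b) is clear.

(b)→(c). Suppose that infinitely many members of a block test have size $k$. Applying tallness $k$ times, we find infinitely many of them whose union is in the P-ideal. Passing a block test is unaffected by finite changes, so the P-property handles countably many tests at once.

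(c)→(a). Fix a continuous surjection $f\colon\omega^\omega\to\mathcal J$. For $\sigma\in\omega^{<\omega}$ and a finite set $F$, call $(\sigma,F)$ *rich* if the family
$$\{f(z):\sigma\subseteq z,\ F\subseteq f(z)\}$$
is $\omega$-passing. The pair $(\emptyset,\emptyset)$ is rich.

**Claim.** If $(\sigma,F)$ is rich and $k\in\omega$, then there are $\sigma'\supsetneq\sigma$ and $n$ such that $(\sigma',F\cup G)$ is rich for every $G\subseteq\omega\setminus n$ with $|G|\le k$.

*Proof.* Some immediate successor $\sigma'$ of $\sigma$ makes $(\sigma',F)$ rich. If no $n$ works, there is a block test $\tau$ consisting of sets $G$ for which $(\sigma',F\cup G)$ is not rich. For each $G\in\tau$ fix countably many tests witnessing this. There is $z\supseteq\sigma'$ such that $f(z)$ includes $F$ and passes $\tau$ and all these tests. Then $f(z)\supseteq F\cup G$ for some $G\in\tau$, a contradiction. ∎

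Put $n_0=0$ and $\Sigma_0=\{\emptyset\}$. Given $n_j$ and a finite set $\Sigma_j$, apply the Claim with $k=j+1$ to each rich pair $(\sigma,F)$ with $\sigma\in\Sigma_j$ and $F\subseteq n_j$. Let $n_{j+1}>n_j$ exceed all the resulting numbers. Obtain $\Sigma_{j+1}$ by adding the resulting sequences to $\Sigma_j$. Put $I_j=[n_j,n_{j+1})$.

Let $e\in\{0,1\}$. Suppose that $|a\cap I_j|\le j$ for all $j$, and that $a$ misses $I_j$ whenever $j\equiv e\pmod 2$. Then $a\cap n_e=\emptyset$. By induction on $j=e,e+2,\dots$ we obtain strictly increasing sequences $\sigma_j\in\Sigma_j$, starting with $\sigma_e=\emptyset$, such that $(\sigma_j,a\cap n_j)$ is rich. In particular, there are $z_j\supseteq\sigma_j$ with $a\cap n_j\subseteq f(z_j)$. The $z_j$ converge to $z=\bigcup_j\sigma_j$. Hence $a\subseteq f(z)$, and $a\in\mathcal J$.

It follows that $\mathcal J$ contains every $a$ with $|a\cap I_j|\le j$ for almost all $j$. So $\mathcal J\supseteq\mathcal I_w$, where $w$ equals $1/(j+1)$ on $I_j$. ∎

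A *cotower* is a well-ordered $\subseteq^*$-increasing sequence of coinfinite sets that forms a tall family. Its length has uncountable cofinality, so it generates a tall P-ideal. The theorem $\mathfrak p=\mathfrak t$ of Malliaris and Shelah [11] says that there is a cotower of length $\mathfrak p$.

*Proof of Theorem 2.1(1).* Let $\mathcal A$ consist of the finite sets and the members of a cotower of length $\mathfrak p$. Let $\mathcal I$ be the ideal it generates.

If $\varphi$ witnesses $\mathcal A\le_K\mathcal J$, then $\varphi_*\mathcal J$ is an analytic ideal including $\mathcal I$. By Theorem 2.2 it includes a tall summable ideal, so $\mathcal J$ is large.

If $\varphi$ is moreover finite-to-one, then the sets $\varphi^{-1}[a]$, $a\in\mathcal I$, generate a tall P-ideal inside $\mathcal J$. Then $\mathcal J$ itself includes a tall summable ideal. ∎

Brendle, Farkas and Verner [5, Question 1.2] asked whether a cotower can be forced into a Borel ideal that includes no tall analytic P-ideal. They gave a negative answer for fragmented ideals defined by measures. The answer is negative in general.

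**Corollary 2.3.** A Borel ideal that contains a cotower in some forcing extension includes a tall summable ideal.

*Proof.* Apply Theorem 2.2 in the extension. The conclusion is a $\Sigma^1_2$ statement, so it holds in the ground model by Shoenfield's theorem. ∎

Every tall analytic P-ideal is large by Theorem 2.2. On the other side, consider the ideal $\mathcal{ED}_{\rm fin}$, for which $\mathfrak p_K$ was not computed in [1]. It consists of the subsets of $\{(n,m):m\le n\}$ whose vertical sections have bounded size.

**Corollary 2.4.** $\mathcal{ED}_{\rm fin}$ is small. Hence $\mathfrak p_K(\mathcal{ED}_{\rm fin})=\mathfrak p$.

*Proof.* Suppose that $\varphi$ witnesses $\mathcal I_w\le_K\mathcal{ED}_{\rm fin}$, with $w$ vanishing. Preimages of finite sets have sections of bounded size. So for each $k\ge1$ there are $k$-element sets $F_0,F_1,\dots$, each lying in one column, whose images form a block test. Some member of $\mathcal I_w$ passes all these tests. Its preimage has sections of unbounded size, a contradiction. ∎

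## 3. Laver forcing with a budget for errors

Fix a filter $\mathcal F$ on $\omega$ containing the cofinite sets, and a weight $w$. The constant weight $1$ is allowed. A *node* is an injective finite sequence of natural numbers. A *guide* is a function $H$ from nodes to $\mathcal F$. For nodes $s\subseteq t$ put
$$\operatorname{cost}_H(s,t)=\sum\{w(i):|s|\le i<|t|,\ t(i)\notin H(t{\restriction}i)\}.$$

The conditions of $\mathbb L(\mathcal F,w)$ are triples $(s,H,\varepsilon)$, where $s$ is a node, called the *stem*, $H$ is a guide and $\varepsilon>0$. We put $(t,H',\varepsilon')\le(s,H,\varepsilon)$ if
$$s\subseteq t,\qquad H'\subseteq H\text{ pointwise},\qquad \operatorname{cost}_H(s,t)+\varepsilon'\le\varepsilon.$$
This is transitive, since cost is additive and can only grow when the guide shrinks. Conditions with the same stem are compatible, so the forcing is $\sigma$-centered. A node $t\supseteq s$ is the stem of an extension of $(s,H,\varepsilon)$ exactly when $\operatorname{cost}_H(s,t)<\varepsilon$. The stems in a generic filter form an injection $g\colon\omega\to\omega$.

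**Lemma 3.1.** It is forced that $g^{-1}[\omega\setminus A]\in\mathcal I_w$ for every $A\in\mathcal F$.

*Proof.* The conditions $(s,H,\varepsilon)$ with all values of $H$ included in $A$ are dense. Such a condition forces $\sum\{w(i):i\ge|s|,\ g(i)\notin A\}\le\varepsilon$. ∎

For $w\equiv1$, the conditions with $\varepsilon\le1$ permit no errors. We then have the usual Laver forcing of $\mathcal F$, and the range of $g$ is a pseudointersection of $\mathcal F$.

Let $\dot z$ be a name for an element of a ground model set. A node $t$ *favors* the value $x$ if every condition with stem $t$ has an extension forcing $\dot z=x$. If a condition forces $\dot z=x$, then its stem favors $x$.

A *plan for $\dot z$* is a well-founded tree $S$ of nodes extending a root $s$, with the following properties.

- Each nonterminal node $t$ is either *fixed*, having exactly one immediate successor in $S$, or *free*, meaning that $\{j:t^\frown j\in S\}$ meets every member of $\mathcal F$.
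- Each terminal node $u$ carries a *label* $z(u)$ that it favors.

The *price* of a terminal node $u$ is the sum of $w(|t|)$ over the fixed nodes $t\subsetneq u$ of $S$.

**Lemma 3.2.** For every node $s$ and every $\varepsilon>0$ there is a plan for $\dot z$ with root $s$ in which all prices are less than $\varepsilon$.

*Proof.* For $\delta>0$, call $(t,\delta)$ *winning* if there is a plan with root $t$ and all prices less than $\delta$. The pair $(t,\delta)$ is winning in each of the following situations; in the last two we graft plans together.

- (i) $t$ favors some value.
- (ii) The set of $j$ for which $(t^\frown j,\delta)$ is winning meets every member of $\mathcal F$.
- (iii) $w(|t|)<\delta$, and $(t^\frown j,\delta-w(|t|))$ is winning for some $j$.

Suppose that $(s,\varepsilon)$ is not winning. We define a guide $H$ by recursion on the length of nodes. For $t\supseteq s$, the number $\delta_t=\varepsilon-\operatorname{cost}_H(s,t)$ depends only on the values of $H$ at proper initial segments of $t$. If $\delta_t>0$ and $(t,\delta_t)$ is not winning, put
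$$H(t)=\{j\notin\operatorname{ran}t:(t^\frown j,\delta_t)\text{ is not winning}\}.$$
This set is in $\mathcal F$ by (ii). At all other nodes put $H(t)=\omega$.

By induction on length, $(t,\delta_t)$ is not winning whenever $t\supseteq s$ and $\delta_t>0$. For a step into $H(t)$ this follows from the definition of $H$, and for a step outside $H(t)$ it follows from (iii).

Some extension of $(s,H,\varepsilon)$ decides $\dot z$. Its stem $t$ satisfies $\delta_t>0$ and favors a value. This contradicts (i). ∎

We equip every free node $t$ of a plan with an ultrafilter $\mathcal U_t\supseteq\mathcal F$ containing $\{j:t^\frown j\in S\}$. A function $v$ from the terminal nodes to a compact Hausdorff space then extends to all of $S$ by well-founded recursion. At a fixed node it takes the value of the successor, and at a free node
$$v(t)=\lim_{j\to\mathcal U_t}v(t^\frown j).$$
We call this extension the *limit function*.

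Given a condition $(s,H,\varepsilon)$ and a plan with root $s$, we shall *walk* through the plan from $s$ to a terminal node. A step from a free node $t$ to $t^\frown j$ with $j\notin H(t)$ is a *detour*, and its weight is $w(|t|)$.

**Lemma 3.3.** Suppose that all prices are less than $\varepsilon/2$, and that a walk reaches the terminal node $u$ with detours of total weight at most $\varepsilon/2$. Then some extension of $(s,H,\varepsilon)$ forces $\dot z=z(u)$.

*Proof.* We have $\operatorname{cost}_H(s,u)<\varepsilon$. So the condition has an extension with stem $u$, and $u$ favors $z(u)$. ∎

## 4. Preservation of tests

To distinguish summable ideals from each other we need a second kind of test. Call $h\colon\omega\to[1,\infty)$ *slow* if it is nondecreasing and unbounded, and there is a constant $C$ with $h(n^2)\le Ch(n)$ for all $n$. A slow function is eventually bounded by a power of $\log n$. In particular $h(n)=o(n)$, and $1/h$ is a vanishing weight.

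Let $h$ be slow and let $W\subseteq\omega$ be infinite. An *$(h,W)$-test* is a set of pairs $\{(n,d_n):n\in W'\}$ such that $W'\subseteq W$ is infinite, each $d_n\subseteq\omega$ is finite, and $|d_n|\ge\delta n^2$ for some rational *constant* $\delta>0$. The member $(n,d_n)$ has *position* $n$, and it is *satisfied* by $c$ if $|c\cap d_n|\ge h(n)$. A member $d$ of a block test has position $\min d$, and it is satisfied by $c$ if $d\subseteq c$. In both cases, $c$ *passes* the test if it satisfies members of arbitrarily large position.

Let $\mathcal T_0$ be the class of block tests. Let $\mathcal T(h,W)$ consist of the block tests and the $(h,W)$-tests. Below, $\mathcal T$ is one of these classes and $\theta$ is a regular uncountable cardinal. A Cohen real passes all tests of the ground model.

A poset is *$\theta$-good for $\mathcal T$* if, for each name $\dot\tau$ for a test in $\mathcal T$, there are fewer than $\theta$ ground model tests in $\mathcal T$ such that every ground model set passing all of them is forced to pass $\dot\tau$.

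**Lemma 4.1.** Countable posets are $\theta$-good for $\mathcal T$. A finite support iteration of ccc posets that are $\theta$-good for $\mathcal T$ is $\theta$-good for $\mathcal T$.

*Proof.* In any poset, given $\dot\tau$ and a condition $q$, there is a ground model test $\tau_q\in\mathcal T$ each of whose members is forced into $\dot\tau$ by some extension of $q$. To find it, first decide the kind of $\dot\tau$ and its size bound or constant, and then choose members one at a time. If $c$ passes $\tau_q$, then for no $m$ does $q$ force that $c$ satisfies no member of $\dot\tau$ beyond position $m$. For a countable poset, the tests $\tau_q$ therefore suffice.

For iterations $\mathbb P_\gamma$ we use induction on $\gamma$. At a successor step, goodness of the last iterand gives a name for a family of fewer than $\theta$ tests. By the ccc, this family is enumerated by fewer than $\theta$ names, and we apply the inductive hypothesis to each. If $\operatorname{cf}\gamma>\omega$, then $\dot\tau$ is equivalent to a name for a shorter iteration.

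Finally, let $\gamma=\sup_k\gamma_k$ with $\gamma_k<\gamma$. Let $\dot\tau_k$ be a $\mathbb P_{\gamma_k}$-name for the test $\tau_q$, where $q$ is the trivial condition of the quotient forcing. By induction, fewer than $\theta$ tests ensure that $c$ is forced to pass every $\dot\tau_k$. Suppose that some $p$ forces that $c$ satisfies no member of $\dot\tau$ beyond position $m$. Then $p\in\mathbb P_{\gamma_k}$ for some $k$, and $p$ forces that $c$ does not pass $\dot\tau_k$. This is a contradiction. ∎

**Proposition 4.2.** The poset $\mathbb L(\mathcal F,w)$ is $\theta$-good for $\mathcal T$ in each of the following cases.

- (A) $w$ is vanishing and, if $\mathcal T=\mathcal T(h,W)$, then $h(n)w(n)\to0$ along $W$.
- (B) $\mathcal F$ has a base of size less than $\theta$.

*Proof.* Fix $\dot\tau$. Let $M$ be an elementary submodel of a large $H(\chi)$, of size less than $\theta$, containing $\dot\tau$ and all the parameters. In case (B) let $M$ also include a base of $\mathcal F$. Suppose that $c$ passes all tests in $\mathcal T\cap M$. Given $p=(s,H,\varepsilon)$ and $m_0\in\omega$, we find an extension of $p$ forcing that $c$ satisfies a member of $\dot\tau$ of position at least $m_0$.

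We may assume that $p$ forces either that $\dot\tau$ is a block test with members of size at most $k$, or that it is an $(h,W)$-test with constant $\delta$. In the latter situation put $k=1$. In case (A), lengthen the stem along $H$ so that $8k\,w(|s|)<\varepsilon$. In case (B), shrink $H$ so that each of its values belongs to $M$.

All plans below belong to $M$, together with their labels and ultrafilters. They have root $s$ and prices less than $\varepsilon/2$; to get them, apply Lemma 3.2 in $M$ with a rational bound. In case (B) our walks will have no detours. In case (A) we must bound the total weight of the detours by $\varepsilon/2$.

**Claim.** Let $v\in M$ be a limit function with values in $\mathcal P(\omega)$, and let $t$ be a free node. Suppose that $|v(t^\frown j)|$ is bounded for $j$ in a set $E\in\mathcal U_t\cap M$. Then there is a number $e(t)$ such that we can choose $j\in E$ with
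$$v(t)\subseteq v(t^\frown j)\quad\text{and}\quad|v(t^\frown j)\setminus v(t)|=e(t)$$
in either of the following two ways.

- *Following:* $j\in H(t)$.
- *Collecting:* $v(t^\frown j)\setminus v(t)\subseteq c$. This step need not be a detour if $e(t)=0$ or if we are in case (B).

*Proof.* The set $v(t)$ is finite. So for some $e(t)$, the two displayed conditions hold on a set $E'\subseteq E$ in $\mathcal U_t\cap M$. Any $j\in E'\cap H(t)$ serves for following, and also for collecting if $e(t)=0$.

Let $e(t)>0$. In case (B) replace $E'$ by $E'\cap H(t)$, which is still in $M$. The minimum of $v(t^\frown j)\setminus v(t)$ tends to infinity along $\mathcal U_t$. Hence $M$ contains a block test consisting of such differences with $j\in E'$, and $c$ includes one of them. ∎

*Block tests.* Choose in $M$ a sequence of names $\dot z_m$ for subsets of $\omega\setminus m$ of size at most $k$, such that $\dot z_m\in\dot\tau$ whenever $\dot\tau$ is a block test with size bound $k$. Choose plans $S_m$ for them, and let $v_m$ be the limit functions of the labels. All values of $v_m$ are subsets of $\omega\setminus m$ of size at most $k$.

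There is $m\ge m_0$ with $v_m(s)\subseteq c$. Indeed, either one of these sets is empty, or $M$ contains a block test consisting of them. Walk through $S_m$, collecting at every free node. Along the walk $v_m$ increases and stays inside $c$. There are at most $k$ detours, each of weight at most $w(|s|)$. The final label is included in $c$, and Lemma 3.3 gives the required extension.

*$(h,W)$-tests.* Put $N(n)=\lceil\delta n^2\rceil$. Choose in $M$ a sequence of names $\dot z_m$ for pairs $(n,d)$ with $n\in W\setminus m$ and $|d|=N(n)$. We require that, whenever $\dot\tau$ is an $(h,W)$-test with constant $\delta$, it has a member $(n,d')$ with $d\subseteq d'$. Choose plans $S_m$ for these names, $m\ge m_0$.

In each plan, let $n(t)\in\omega+1$ and $v(t)\subseteq\omega$ be the limit functions of the two coordinates of the labels. If $n(t)$ is finite, then $n(t)\in W\setminus m$ and $|v(t)|\le N(n(t))$. If $t$ is also free, the Claim applies to $E=\{j:n(t^\frown j)=n(t)\}$.

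We first find in $M$ an infinite sequence of *candidates*. These are nodes of our plans with finite, strictly increasing values of $n$. Each of them can be reached with at most one detour, and with none in case (B).

If $n(s)$ is finite in every $S_m$, we take candidates among the roots. Otherwise fix a plan with $n(s)=\infty$. Walk through it without detours, keeping $n=\infty$, until reaching a free node $t$ at which $n(t^\frown j)$ is finite for $\mathcal U_t$-almost all $j$. This must happen, since $n$ is finite at terminal nodes. These finite values tend to infinity along $\mathcal U_t$, so we can take candidates among the nodes $t^\frown j$. In case (B) we use only $j\in H(t)$.

Suppose that infinitely many candidates satisfy $|v|>N(n)/2$. Their pairs $(n,v)$ form an $(h,W)$-test in $M$. So one of them has $|c\cap v|\ge h(n)$. Walk to it, and from there follow at every free node. The final label $(n,d)$ has $|c\cap d|\ge h(n)$, and Lemma 3.3 applies.

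Otherwise choose a candidate with $|v|\le N(n)/2$ and with $n$ so large that $R=\lceil h(n)\rceil$ satisfies
$$(n+1)R\le N(n)/2,\qquad\text{and, in case (A),}\qquad R\,w(n)<\varepsilon/4.$$
Walk to it and continue, keeping $n$ constant, by the following rule. As long as fewer than $R$ points have been collected, collect at a free node $t$ if $e(t)\ge R$ or $|t|\ge n$. In all other situations, follow.

This rule collects at least $R$ points. Otherwise we would follow only at nodes of length less than $n$, adding fewer than $R$ points at each. The final set would then have size less than $N(n)/2+nR+R\le N(n)$, whereas its size is exactly $N(n)$.

After the candidate there is at most one detour at a node of length less than $n$, and there are at most $R$ further detours. So in case (A) the total weight of all detours is at most
$$2w(|s|)+R\,w(n)<\varepsilon/2.$$
The final label $(n,d)$ has $|c\cap d|\ge R\ge h(n)$, and Lemma 3.3 finishes the proof. ∎

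## 5. Analytic ideals whose pseudointersection number exceeds $\mathfrak p$

One iteration gives all our consistency results.

**Theorem 5.1.** Let $\kappa<\lambda=\lambda^{<\lambda}$ be regular uncountable cardinals. Let $h_\xi$, $\xi\in\Xi$, be at most $\lambda$ slow functions, where $\Xi$ may be empty. Let $\theta_\xi$ be regular cardinals with $\kappa<\theta_\xi\le\lambda$. Assume that for each $\xi$ there is an infinite $W_\xi\subseteq\omega$ such that
$$h_\xi(n)/h_\eta(n)\to0\text{ along }W_\xi\qquad\text{whenever }\theta_\eta>\theta_\xi.$$
Let $\theta$ be the least of $\lambda$ and the cardinals $\theta_\xi$. Then there is a ccc extension in which

1. $\mathfrak p=\kappa$ and $\mathfrak p_{1\text{-}1}(\mathcal I_{1/n})=\mathfrak c=\lambda$;
2. $\mathfrak p_{1\text{-}1}(\mathcal I)\ge\theta$ for every tall summable ideal $\mathcal I$;
3. $\mathfrak p_{1\text{-}1}(\mathcal I_{1/h_\xi})=\mathfrak p_K(\mathcal I_{1/h_\xi})=\theta_\xi$ for every $\xi\in\Xi$.

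The upper bounds in (3) come from the next lemma.

**Lemma 5.2.** If every test in $\mathcal T(h,W)$ is passed by a member of $\mathcal C$, then $\mathcal C\cup\mathrm{Fin}\not\le_K\mathcal I_{1/h}$.

*Proof.* Suppose that $\varphi$ witnesses the contrary. Let $B_n=[n^4,2n^4)$. For $n\ge2$ we have $h\le C^3h(n)$ on $B_n$, where $C$ is the constant of the slow function $h$. So any subset of $B_n$ with at least $h(n)$ points has weight at least $C^{-3}$. Therefore, for each $a\in\mathcal C\cup\mathrm{Fin}$,
$$|\varphi^{-1}[a]\cap B_n|<h(n)\quad\text{for almost all }n.\tag{5.1}$$

If $|\varphi[B_n]|\ge n^2$ for infinitely many $n\in W$, the corresponding pairs $(n,\varphi[B_n])$ form an $(h,W)$-test. A member of $\mathcal C$ passing it violates (5.1).

Otherwise, for almost all $n\in W$, some number $m_n$ has more than $n^2\ge h(n)$ preimages in $B_n$. By (5.1) for singletons, each number occurs as $m_n$ only finitely often. So the sets $\{m_n\}$ form a block test. A member of $\mathcal C$ passing it again violates (5.1). ∎

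*Proof of Theorem 5.1.* We use a finite support iteration of length $\lambda+\lambda$, with intermediate models $V_\alpha$. The first $\lambda$ iterands add Cohen reals $c_\alpha\subseteq\omega$. Each later iterand is $\mathbb L(\mathcal F,w)$, where $\mathcal F$ is generated by the cofinite sets and the complements of the members of a family $\mathcal A$ with FUP. We allow the following pairs $(w,\mathcal A)$:

- (i) $w\equiv1$ and $|\mathcal A|<\kappa$;
- (ii) $w$ is any vanishing weight and $|\mathcal A|<\theta$;
- (iii) $w=1/h_\eta$ for some $\eta\in\Xi$, and $|\mathcal A|<\theta_\eta$;
- (iv) $w(n)=1/(n+1)$ and $|\mathcal A|<\lambda$.

The iteration is ccc and forces $\mathfrak c=\lambda$. Every allowed pair of the final model belongs to an intermediate model. Since $\lambda^{<\lambda}=\lambda$, the usual bookkeeping treats each such pair cofinally often. Lemma 3.1 now gives all the lower bounds in (1)–(3).

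Every iterand is $\kappa$-good for $\mathcal T_0$. For Cohen forcing this is Lemma 4.1. For (i) it is case (B) of Proposition 4.2, and for (ii)–(iv) it is case (A).

Every iterand is also $\theta_\xi$-good for $\mathcal T(h_\xi,W_\xi)$. Case (B) applies to (i), to (ii), and to (iii) when $\theta_\eta\le\theta_\xi$. Case (A) applies to (iii) when $\theta_\eta>\theta_\xi$, by the hypothesis on $W_\xi$. It also applies to (iv), because $h_\xi(n)=o(n)$.

By Lemma 4.1, every tail of the iteration has the same goodness properties.

Let $(\mu,\mathcal T)$ be $(\kappa,\mathcal T_0)$ or $(\theta_\xi,\mathcal T(h_\xi,W_\xi))$. The family $\mathcal C_\mu=\{c_\alpha:\alpha<\mu\}$ has FUP by genericity. Let $\tau\in\mathcal T$ be a test in the final model. Goodness of the tail over $V_\mu$ provides fewer than $\mu$ tests in $V_\mu$ such that any set in $V_\mu$ passing them passes $\tau$. These tests all lie in some $V_\alpha$ with $\alpha<\mu$. Hence $c_\alpha$ passes them, and so it passes $\tau$.

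In particular, $\mathcal C_\kappa$ is tall, which gives $\mathfrak p\le\kappa$. Lemma 5.2 gives $\mathfrak p_K(\mathcal I_{1/h_\xi})\le\theta_\xi$. ∎

*Proof of Theorem 2.1(2).* Apply Theorem 5.1 with $\Xi=\emptyset$, so that $\theta=\lambda$, and use the monotonicity of $\mathfrak p_\square$. ∎

In this model $\mathfrak p_K$ and $\mathfrak p_{KB}$ can differ for one $F_\sigma$ ideal. Let $\mathcal J$ consist of the subsets of $\omega\times\omega$ whose projection to the first coordinate is in $\mathcal I_{1/n}$. It is large. It is not $\omega$-passing, since each of its members misses a column. Thus $\mathfrak p_{KB}(\mathcal J)=\mathfrak p<\mathfrak p_K(\mathcal J)$.

For slow functions, inclusion is the only reason for a provable inequality.

**Corollary 5.3.** Let $h$ and $h'$ be slow. If $h'=O(h)$, then $\mathfrak p_K(\mathcal I_{1/h'})\le\mathfrak p_K(\mathcal I_{1/h})$. Otherwise the opposite strict inequality holds in a forcing extension.

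*Proof.* In the first case $\mathcal I_{1/h'}\subseteq\mathcal I_{1/h}$. In the second, $h/h'\to0$ along an infinite set. After a $\sigma$-closed forcing we may assume that $\lambda=\aleph_3$ satisfies $\lambda^{<\lambda}=\lambda$. Apply Theorem 5.1 with $\kappa=\aleph_1$, assigning $\aleph_2$ to $h$ and $\aleph_3$ to $h'$. ∎

Theorem 5.1 also separates infinitely many explicit invariants at once. Over a model of GCH, take $h_r(n)=\log^r(n+3)$ for $r=1,2,\dots$. We obtain $\mathfrak p=\aleph_1$, $\mathfrak p_K(\mathcal I_{1/h_r})=\aleph_{r+1}$ for all $r$, and $\mathfrak p_K(\mathcal Z)=\mathfrak c=\aleph_{\omega+1}$. With other functions, no monotonicity is needed.

**Corollary 5.4.** There are tall summable ideals $\mathcal I_\xi$, $\xi<\mathfrak c$, with the following property. Let $\kappa$, $\lambda=\lambda^{<\lambda}$ and all $\theta_\xi$ be regular uncountable cardinals with $\kappa<\theta_\xi\le\lambda$. Then in some ccc extension $\mathfrak p=\kappa$, $\mathfrak c=\lambda$, and $\mathfrak p_K(\mathcal I_\xi)=\theta_\xi$ for every $\xi$.

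*Proof.* Fix an almost disjoint family $\{A_\xi:\xi<\mathfrak c\}$ of infinite subsets of $\omega$. Choose nondecreasing functions $k_\xi\colon\omega\to\omega$, with increments at most $1$, such that
$$k_\xi(2j^2)=\begin{cases}j^2-j&\text{if }j\in A_\xi,\\ j^2&\text{otherwise.}\end{cases}$$
This is possible because consecutive prescribed values increase by between $j$ and $3j+1$, while the arguments increase by $4j+2$.

Put $h_\xi(n)=2^{k_\xi(i)}$ for $2^{2^i}\le n<2^{2^{i+1}}$, and $h_\xi(0)=h_\xi(1)=1$. These functions are slow, with constant $2$. Let $n_j=2^{2^{2j^2}}$ and $W_\xi=\{n_j:j\in A_\xi\}$. If $j\in A_\xi\setminus A_\eta$, then $h_\xi(n_j)/h_\eta(n_j)=2^{-j}$. So $h_\xi/h_\eta\to0$ along $W_\xi$ for every $\eta\ne\xi$. Theorem 5.1 applies to $\mathcal I_\xi=\mathcal I_{1/h_\xi}$. ∎

## 6. A model in which the ideal Fréchet–Urysohn properties collapse

A sequence $\langle y_i\rangle$ *$\mathcal J$-converges* to $y$ if $\{i:y_i\notin O\}\in\mathcal J$ for each neighbourhood $O$ of $y$. A space is *$\mathcal J$-Fréchet–Urysohn* if each point in the closure of a set $E$ is the $\mathcal J$-limit of a sequence in $E$. A space has the *Pytkeev property* if, for each $y\in\overline E\setminus E$, there are countably many infinite subsets of $E$ such that each neighbourhood of $y$ includes one of them.

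An *$\omega$-cover* of $X$ is a family of proper subsets such that each finite subset of $X$ lies in one of them. We call $X$ an *$[\Omega,\mathcal J\text{-}\Gamma]$-space* if each open $\omega$-cover contains a sequence $\langle V_i\rangle$ with $\{i:x\notin V_i\}\in\mathcal J$ for all $x\in X$.

We use the theorem of Arhangel'skii, Pytkeev, Gerlits and Nagy, see [1, Theorem 2.4]. For a Tychonoff space $X$, the following are equivalent: all finite powers of $X$ are Lindelöf; each open $\omega$-cover of $X$ has a countable $\omega$-subcover; $C_p(X)$ has countable tightness.

**Theorem 6.1.** In the extension constructed for Theorem 5.1, the following are equivalent for every small analytic ideal $\mathcal J$ and every Tychonoff space $X$.

- (a) $C_p(X)$ is Fréchet–Urysohn.
- (b) $C_p(X)$ has the Pytkeev property.
- (c) $C_p(X)$ is $\mathcal J$-Fréchet–Urysohn.
- (d) $X$ is an $[\Omega,\mathcal J\text{-}\Gamma]$-space.
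- (e) All finite powers of $X$ are Lindelöf, and every separable metrizable continuous image of $X$ has size less than $\mathfrak p$.

One direction is a standard ZFC argument, valid for any ideal; compare [3, 14].

**Lemma 6.2.** Let $X$ be Tychonoff with all finite powers Lindelöf. If all separable metrizable continuous images of $X$ have size less than $\mathfrak p_K(\mathcal J)$, then $C_p(X)$ is $\mathcal J$-Fréchet–Urysohn.

*Proof.* By countable tightness it suffices to consider $f\in\overline E\setminus E$ with $E=\{f_m:m\in\omega\}$, enumerated injectively. The sets
$$\{m:|f_m(x)-f(x)|\ge1/k\},\qquad x\in X,\ k\ge1,$$
form a family with FUP. Each depends only on $k$ and the point $(f(x),f_0(x),f_1(x),\dots)\in\mathbb R^\omega$. So there are fewer than $\mathfrak p_K(\mathcal J)$ of them. If $\varphi$ witnesses that this family is Katětov below $\mathcal J$, then $\langle f_{\varphi(i)}\rangle$ $\mathcal J$-converges to $f$. ∎

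For the other direction, let $Q=[0,1]^\omega$ with the metric $\rho(x,y)=\sum_i2^{-i}|x_i-y_i|$. Fix finite sets $N_l\subseteq Q$ of eventually zero rational sequences such that every point of $Q$ is within $2^{-l}$ of $N_l$. For $g\in\omega^\omega$ and $y\in Q$ put
$$D_g=\{(n,R):n\ge1,\ \emptyset\ne R\subseteq N_{g(n)},\ |R|\le n\},$$
$$\Phi_g(y)=\{(n,R)\in D_g:\rho(y,R)>2^{1-g(n)}\}.$$
We call $n$ the *level* of $(n,R)$. Each level of $D_g$ is finite. Let $\mathbb D$ be the forcing $\mathbb L(\mathcal F,w)$ for the cofinite filter and $w\equiv1$.

**Lemma 6.3.** Let $g$ be $\mathbb D$-generic over $V$, and let $\tau\in V[g]$ be a block test on $D_g$. Then $\Phi_g(y)$ passes $\tau$ for all but countably many $y\in Q\cap V$.

*Proof.* Work in $V$. Let $M$ be a countable elementary submodel containing a name $\dot\tau$ for the test, and let $y\in Q\setminus M$. The conditions $p=(s,H,\varepsilon)$ that have $\varepsilon\le1$ and force, for some $k$, that infinitely many members of $\dot\tau$ have size $k$ are dense. Fix such $p$ and $k$, and let $m\ge|s|$. It suffices to extend $p$ to force that $\Phi_g(y)$ includes a member of $\dot\tau$ lying in levels at least $m$.

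Choose in $M$ a name for a $k$-element subset of $D_g$ lying in levels at least $m$, which belongs to $\dot\tau$ whenever infinitely many members of $\dot\tau$ have size $k$. For $a<k$, code its $a$-th element $(n,R)$ by a triple $(n_a,l_a,r_a)$. Here $n_a=n$ and $l_a=g(n)$, and $r_a\in Q^\omega$ lists $R$ in its first $n$ terms and is constant afterwards.

Take in $M$ a plan for this list of codes, with root $s$ and prices less than $\varepsilon/2$. It has no fixed nodes, since each would cost $1$. Let $n_a(t),l_a(t)\in\omega+1$ and $r_a(t)\in Q^\omega$ be the limit functions.

**Claim.** If $|t|\le n_a(t)<\infty$, then $l_a(t)=\infty$.

*Proof.* Suppose that $n=n_a(t)$ and $l=l_a(t)$ are both finite. Walk from $t$ to a terminal node $u$, keeping both values and choosing every new entry greater than $l$. The condition with stem $u$, constant guide $\omega\setminus(l+1)$ and budget $1$ forces $g(i)>l$ for all $i\ge|t|$. But $u$ favors a label which implies $g(n)=l$. ∎

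Call $a$ *safe* at $t$ if $n_a(t)<\infty$ and
$$\rho(y,r_a(t)(i))>2^{1-l_a(t)}\quad\text{for all }i<n_a(t),$$
where $2^{-\infty}=0$. This is an open condition on the values of the limit functions. So if $a$ is safe at a nonterminal node $t$, it is safe at $\mathcal U_t$-almost all successors. The points $r_a(t)(i)$ belong to $M$ and $y$ does not. By the Claim, $a$ is therefore safe whenever $|t|\le n_a(t)<\infty$.

We walk without detours, maintaining that each $a<k$ is safe or has $n_a=\infty$. This holds at the root, since $n_a(s)\ge m\ge|s|$. If it holds at $t$, it holds at $\mathcal U_t$-almost all successors, because $n_a(t)=\infty$ implies $n_a(t^\frown j)>|t|$ for $\mathcal U_t$-almost all $j$. At the terminal node every $a$ is safe. Thus the set coded by its label is included in $\Phi_g(y)$, and Lemma 3.3 applies. ∎

*Proof of Theorem 6.1.* The implications (a)→(b) and (a)→(c) are clear. Lemma 6.2 for the ideal $\mathrm{Fin}$ gives (e)→(a).

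For (c)→(d), let $\mathcal V$ be an open $\omega$-cover. The zero function is in the closure of the set of continuous functions that equal $1$ outside some member of $\mathcal V$. A sequence of such functions that $\mathcal J$-converges to zero yields the required sequence in $\mathcal V$.

It remains to derive (e) from (b) or (d). Property (b) implies countable tightness of $C_p(X)$, and (d) yields countable $\omega$-subcovers. In either case all finite powers of $X$ are Lindelöf. Suppose towards a contradiction that $\pi\colon X\to Q$ is continuous and that $Y=\pi[X]$ has size at least $\kappa=\mathfrak p$.

Choose $Y_0\subseteq Y$ of size $\kappa$. There is a stage $\alpha$ such that $Y_0\subseteq V_\alpha$ and the iterand is $\mathbb D$, arising from a pair of type (i) with $\mathcal A=\emptyset$. Let $g$ be its generic real.

We claim that $\Phi_g[Y]$ is $\omega$-passing in the final model. Take countably many block tests on $D_g$. The tail of the iteration is $\kappa$-good for $\mathcal T_0$. So there are fewer than $\kappa$ block tests in $V_{\alpha+1}$ such that any set in $V_{\alpha+1}$ passing them passes the given ones. By Lemma 6.3, each of these tests excludes only countably many points of $Y_0$. This leaves some $y\in Y_0$ for which $\Phi_g(y)$ passes them all, and the claim follows.

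In particular, $D=\bigcup\Phi_g[Y]$ is cofinite in $D_g$. For $d=(n,R)\in D$ define $f_d\in C_p(X)$ by
$$f_d(x)=\min\{1,\max\{0,\,2^{g(n)}\rho(\pi(x),R)-1\}\}.$$
Then $f_d(x)=1$ whenever $d\in\Phi_g(\pi(x))$. So each $f_d$ takes the value $1$. For a finite $F\subseteq X$ and every sufficiently large $n$, some $f_d$ of level $n$ vanishes on $F$. Hence $\mathbf 0\in\overline E\setminus E$ for $E=\{f_d:d\in D\}$, and the sets $V_d=\{x:f_d(x)<1\}$ form an open $\omega$-cover of $X$.

Given countably many infinite sets $E_k\subseteq E$, choose $x$ such that $\Phi_g(\pi(x))$ meets each set $\{d:f_d\in E_k\}$. The neighbourhood $\{f:|f(x)|<1\}$ of $\mathbf 0$ includes no $E_k$. So (b) fails.

If (d) holds, there is $\varphi\colon\omega\to D$ with $\{i:x\notin V_{\varphi(i)}\}\in\mathcal J$ for all $x$. Then $\varphi_*\mathcal J$ includes $\Phi_g[Y]$, and hence contains all finite subsets of $D$. It is thus an $\omega$-passing analytic ideal on $D$. By Theorem 2.2 it includes a tall summable ideal. This contradicts the smallness of $\mathcal J$. ∎

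Taking $\kappa=\aleph_1$ and $\Xi=\emptyset$, and using Lemma 6.2 for the large ideals, we obtain the topological form of the dichotomy.

**Corollary 6.4.** It is consistent, with $\mathfrak c$ arbitrarily large, that every analytic ideal $\mathcal J$ satisfies the following.

1. If $\mathcal J$ is small, then $C_p(X)$ is $\mathcal J$-Fréchet–Urysohn for no uncountable set of reals $X$.
2. If $\mathcal J$ is large, then $C_p(X)$ is $\mathcal J$-Fréchet–Urysohn for every set of reals $X$ of size less than $\mathfrak c$.

Diagram 3 of [1] displays the ideal Fréchet–Urysohn properties of the standard Borel ideals. Apart from those of $\mathcal{ED}_{\rm fin}$, $\mathcal I_{1/n}$ and $\mathcal Z$, they all lie between the Fréchet–Urysohn and Pytkeev properties. By Corollary 2.4 and Theorem 6.1, in our model all properties in that diagram coincide, except those of $\mathcal I_{1/n}$ and $\mathcal Z$. These two are strictly weaker than the Fréchet–Urysohn property.

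## 7. Questions

Corollary 5.3 determines the provable inequalities between the invariants given by slow functions. We have no such description for all large ideals, and Proposition 4.2 does not cover the following pair.

**Question 1.** Is it consistent that $\mathfrak p_K(\mathcal I_{1/n})<\mathfrak p_K(\mathcal Z)$?

Analyticity enters the lower half of the dichotomy only through Theorem 2.2.

**Question 2.** Is it provable in ZFC that every $\omega$-passing coanalytic ideal includes a tall summable ideal?

In the model of Corollary 6.4 the small ideals are completely described. For large ideals we control only the sets of size less than $\mathfrak c$.

**Question 3.** In that model, which sets of reals of size $\mathfrak c$ have a $\mathcal Z$-Fréchet–Urysohn function space?
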